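# Rationality of the cd-series by a 2×2 substitution

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ehrenborg, Hetyei and Readdy proved that the cd-series of a level Eulerian poset is a rational noncommutative series. We give a short proof. The ab-series counts walks in a finite digraph, and substituting two fixed 2×2 matrices for $a$ and $b$ turns it into the cd-series. The same substitution answers a question of those authors: every rational series in $a,b$ that can be written in $c,d$ is rational in $c,d$.

## 1. Statement and previous work

### Definitions

Let $G$ be a digraph on a finite set $V$, with loops allowed. Its *level poset* is $V\times\mathbb Z$, with the order generated by $(u,i)<(v,i+1)$ for each edge $u\to v$. The element $(v,i)$ has level, or rank, $i$. A ranked poset is *Eulerian* if every interval $[p,q]$ with $p<q$ has equally many elements of even and odd rank.

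Let $a,b$ be noncommuting variables and put $e=a-b$. Suppose that $p<q$ have ranks differing by $m+1$. A chain $p=p_0<p_1<\dots<p_k<q$, with $k\ge0$, has weight $w_1\cdots w_m$, where $w_i=b$ if the chain has an element $i$ levels above $p$, and $w_i=e$ otherwise. The *ab-index* $\Psi[p,q]$ is the sum of these weights. We set $\Psi[p,q]=0$ if $p\not<q$. For $x,y\in V$, the *ab-series* is
$$\Psi_{x,y}=\sum_{m\ge0}\Psi[(x,0),(y,m+1)].$$

The *rational* series over a commutative ring $R$ form the smallest $R$-algebra of noncommutative power series that contains the variables and is closed under $S\mapsto(1-S)^{-1}$ for $S$ without constant term.

We prove the main rationality theorem of Ehrenborg, Hetyei and Readdy [7, Theorems 7.3 and 7.4].

**Theorem 1.** *For every level poset and all $x,y\in V$, the series $\Psi_{x,y}$ is rational in $a,b$. If the poset is Eulerian, then*
$$\Psi_{x,y}=\Phi_{x,y}(a+b,\,ab+ba)$$
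*for a rational series $\Phi_{x,y}$ in noncommuting variables $c,d$. Both series are rational over $\mathbb Z$.*

### Background

Like the original proof, ours uses two textbook facts. Both are proved in Section 4, so the paper is self-contained.

**Fact A** (existence of the cd-index; Fine, Bayer–Klapper [2], Stanley [9]). *If $p<q$ and $[p,q]$ is a finite Eulerian interval, then $\Psi[p,q]=\Phi(a+b,ab+ba)$ for a polynomial $\Phi\in\mathbb Q\langle c,d\rangle$, called the cd-index.*

**Fact B** (the transfer-matrix method; see [3, Chapter 1]). *If $Q$ is a finite square matrix of rational series without constant terms, then $(I-Q)^{-1}=\sum_{m\ge0}Q^m$ has rational entries.*

### The previous proof

The only earlier proof I know is that of [7]. The sequel [6] quotes the theorem from there. That proof has four steps.

1. The Skolem–Mahler–Lech theorem shows that a matrix $K(t)$, which records the possible lengths of walks in $G$, is rational.
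2. Counting chains gives the matrix equation $\Psi=K(e)+K(e)\,b\,\Psi$.
3. By Fact A, exchanging $a$ and $b$ fixes $\Psi$. This gives a second equation, which is averaged with the first.
4. The matrix $K$ is split into even and odd parts, which are again rational. These are used to rewrite the averaged equation in $c,d$, and it is then solved.

In step 1 one could instead use the eventual periodicity of Boolean matrix powers. The other steps would remain.

### What is new

Our proof needs neither Skolem–Mahler–Lech nor periodicity. We replace steps 1 and 2 by a bijection between chains and walks. It uses the subset construction of Rabin and Scott [8]. Automata were applied to series of posets earlier by Björner and Reutenauer [5].

The main new ingredient is Lemma 3, whose proof is one 2×2 matrix calculation. It replaces steps 3 and 4, so no equation for the cd-series has to be found. It also gives an explicit formula over $\mathbb Z$, and it applies to arbitrary series.

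**Theorem 2.** *Let $R$ be a commutative ring. A series $\Phi\in R\langle\!\langle c,d\rangle\!\rangle$ is rational in $c,d$ if and only if $\Phi(a+b,ab+ba)$ is rational in $a,b$.*

For fields, this answers the first question in [7, Section 9]. I know of no earlier answer.

## 2. Proof of Theorem 1

### The substitution

For a commutative ring $R$, let $\theta$ be the $R$-algebra homomorphism from $R\langle a,b\rangle$ to the 2×2 matrices over $R\langle c,d\rangle$ defined by
$$\theta(a)=\begin{pmatrix}c&-1\\ d&-c\end{pmatrix},\qquad \theta(b)=\begin{pmatrix}0&1\\0&0\end{pmatrix}.$$

**Lemma 3.** *If $\Phi\in R\langle c,d\rangle$ and $\Psi=\Phi(a+b,ab+ba)$, then $\Phi$ is the top left entry of $\theta(\Psi)$.*

*Proof.* We have
$$\theta(a+b)=\begin{pmatrix}c&0\\ d&-c\end{pmatrix},\qquad
\theta(ab+ba)=\begin{pmatrix}0&c\\0&d\end{pmatrix}+\begin{pmatrix}d&-c\\0&0\end{pmatrix}=\begin{pmatrix}d&0\\0&d\end{pmatrix}.$$
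These matrices are lower triangular, with top left entries $c$ and $d$. On lower triangular matrices, taking the top left entry is an algebra homomorphism. ∎

### Chains are walks

For $U\subseteq V$, let $N(U)$ be the set of $v$ such that $u\to v$ for some $u\in U$. Form a digraph whose vertices are the subsets of $V$, with the following edges leaving $U$:
$$U\xrightarrow{\ e\ }N(U),\qquad\qquad U\xrightarrow{\ b\ }\{v\}\quad\text{for each }v\in N(U).$$
Let $T$ be its weighted adjacency matrix, with the weights of parallel edges added.

Build a chain upward from $(x,0)$, one level at a time. At level $i$, record the set $U$ of those $v$ for which $(v,i)$ is greater than or equal to the last element chosen. Initially $U=\{x\}$.

The element $(v,i+1)$ lies above the last element chosen exactly when $v\in N(U)$. So there are two kinds of step:

- skip level $i+1$, with weight $e$, and record $N(U)$;
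- choose $(v,i+1)$ for some $v\in N(U)$, with weight $b$, and record $\{v\}$.

These are exactly the edges leaving $U$. After $m$ steps, the chain can be completed by $(y,m+1)$ exactly when $y\in N(U)$. Hence
$$\Psi[(x,0),(y,m+1)]=\sum_{U:\ y\in N(U)}(T^m)_{\{x\},\,U}.\tag{1}$$
Summing over $m$ and using Fact B shows that $\Psi_{x,y}$ is rational over $\mathbb Z$.

### The Eulerian case

Replace each entry of $T$ by its 2×2 image under $\theta$. This gives a matrix $W$ over $\mathbb Z\langle c,d\rangle$, indexed by pairs $(U,j)$ with $j\in\{1,2\}$.

Suppose the poset is Eulerian. Apply $\theta$ to (1) and take top left entries. By Fact A and Lemma 3, the left side becomes the cd-index, while on the right $T^m$ becomes $W^m$. Summing over $m$ gives
$$\Phi_{x,y}=\sum_{U:\ y\in N(U)}\Bigl(\sum_{m\ge0}W^m\Bigr)_{(\{x\},1),\,(U,1)}.\tag{2}$$
Constant terms occur in $W$ only in the top right corners of its blocks, so $W^2$ has none. Therefore
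$$\sum_{m\ge0}W^m=(I+W)(I-W^2)^{-1},$$
and its entries are rational over $\mathbb Z$ by Fact B. This proves Theorem 1. ∎

**Example.** The face lattice of an $n$-gon has ab-index $e^2+n\,be+n\,eb+2n\,b^2$. The top left entries of $\theta(e^2)$, $\theta(be)$, $\theta(eb)$, $\theta(b^2)$ are $c^2-2d$, $d$, $0$, $0$. Lemma 3 returns the familiar cd-index $c^2+(n-2)d$.

**Remark.** Linear formulas for cd-coefficients in terms of flag numbers are well known; see [1, 4]. The point of Lemma 3 is that the conversion is one entry of a *multiplicative* map. This is why it preserves rationality.

## 3. Proof of Theorem 2

Give $c$ degree 1 and $d$ degree 2. The $(i,j)$ entries of $\theta(a)$ and $\theta(b)$ are homogeneous of degree $1+i-j$. For a word $w$ of length $m$, the $(i,j)$ entry of $\theta(w)$ is therefore homogeneous of degree $m+i-j$. So $\theta$ extends termwise to a homomorphism on power series, and Lemma 3 holds for series, degree by degree.

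Let $\mathcal A$ be the set of series $S$ in $a,b$ for which all four entries of $\theta(S)$ are rational. It is an $R$-algebra containing $a$ and $b$. Suppose $S\in\mathcal A$ has no constant term. Every word in $S^2$ has length at least 2, so $\theta(S)^2$ has no constant terms. By Fact B,
$$\theta\bigl((1-S)^{-1}\bigr)=(I+\theta(S))\,(I-\theta(S)^2)^{-1}$$
has rational entries. Thus $\mathcal A$ contains every rational series.

If $\Psi=\Phi(a+b,ab+ba)$ is rational, it follows that $\Phi=\theta(\Psi)_{11}$ is rational. Conversely, the substitution $c\mapsto a+b$, $d\mapsto ab+ba$ preserves sums, products, constant terms and inverses, so it preserves rationality. ∎

## 4. Proofs of the two textbook facts

The original proof uses both facts without proving them. We include proofs for completeness.

**Proof of Fact A.** This is a matrix variant of Stanley's argument [9]. In this proof write $c=a+b$ and $d=ab+ba$, so that $e^2=c^2-2d$.

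All matrices are indexed by the elements of the interval, whose rank function we call $\rho$. Let $Z(t)$ have $(r,s)$ entry $t^{\rho(s)-\rho(r)}$ if $r\le s$, and $0$ otherwise. The Eulerian condition says that $Z(-t)=Z(t)^{-1}$.

Write $Z=I+tL$ and put $H=(Z+I)^{-1}L$, a matrix over $\mathbb Q[[t]]$. The expression $tH=(Z+I)^{-1}(Z-I)$ changes sign when $Z$ is replaced by $Z^{-1}$. Hence $H$ is even in $t$, and the entries of $H(e)$ are series in $c^2-2d$.

Let $\Psi$ be the matrix with entries $\Psi[r,s]$. Splitting a chain at its lowest interior element, if it has one, gives $\Psi=L(e)(I+b\Psi)$. Since $2b=c-e$, this rearranges to
$$(Z(e)+I)\,\Psi=L(e)\,(2I+c\Psi).$$
Thus $\Psi=H(e)(2I+c\Psi)$. Iteration gives $\Psi=2\sum_{k\ge0}(H(e)c)^kH(e)$, which involves only $c$ and $d$. Each entry of $\Psi$ is homogeneous, so it is a polynomial in $c,d$. ∎

**Proof of Fact B.** Each column $z$ of $\sum_m Q^m$ satisfies $z=r+Qz$ for a vector $r$ of rational series. We show by induction on the size $n$ that every solution of such a system is rational. The last equation gives
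$$z_n=(1-Q_{nn})^{-1}\Bigl(r_n+\sum_{j<n}Q_{nj}z_j\Bigr).$$
This settles $n=1$. For $n>1$, substituting it into the other equations gives a system of the same kind in $z_1,\dots,z_{n-1}$. These are rational by induction, and hence so is $z_n$. ∎

## 5. A further simplification

The identity $Z(-t)Z(t)=I$ also gives a short proof of the finite test for Eulerianness in [7, Theorem 4.3]. This is independent of Theorems 1 and 2.

Let $B_k$ be the $V\times V$ matrix with $(u,v)$ entry 1 if $(u,0)\le(v,k)$, and 0 otherwise. Since $B_k$ determines $B_{k+1}$ and takes finitely many values, there are $\gamma,\pi\ge1$ with $B_{k+\pi}=B_k$ for all $k\ge\gamma$.

**Proposition 4.** *If all intervals of rank at most $D=2\gamma+2\pi-2$ are Eulerian, then the level poset is Eulerian.*

*Proof.* Now put $Z(t)=\sum_{k\ge0}B_kt^k$. For $m\ge1$, the coefficient of $t^m$ in $E(t)=Z(-t)Z(t)-I$ has as its $(u,v)$ entry the alternating count of the elements of $[(u,0),(v,m)]$. Also $E(0)=0$, so the hypothesis implies that $t^{D+1}$ divides $E(t)$.

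On the other hand, $(1-t^\pi)Z(t)$ is a polynomial of degree at most $\gamma+\pi-1$. Hence $(1-t^\pi)(1-(-t)^\pi)E(t)$ is a polynomial of degree at most $D$. Being divisible by $t^{D+1}$, it is zero. Therefore $E=0$. ∎

The test in [7] is stated for strongly connected $G$. It checks ranks below $2\gamma+4\pi$, or below $2\gamma+2\pi$ when $\pi$ is odd.
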